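\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Avoiding Large Bad-Events: A Near-Optimal Criterion and the Szab\'o--Tardos Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris \& Srinivasan used their partial-resampling criterion to show that a graph of maximum degree $\Delta$, partitioned into blocks of size $\Delta/(s-O(\sqrt s))$, has a transversal containing no $K_s$. Szab\'o \& Tardos (2006) conjectured that the correct size is $\Delta/(s-2+1/s)$. We give a new criterion for avoiding atomic bad-events, in the same variable-assignment setting. It suffices that each bad-event involves at least $s$ variables, and that the elements sharing a bad-event with any given element have total probability at most $s-2.82$. This threshold cannot exceed $s-2+1/s$, and for $s\le4$ we attain that value. As a result, we prove the Szab\'o--Tardos conjecture for $K_3$ and $K_4$, and show for every $s$ that blocks of the size conjectured for $K_s$ suffice to avoid $K_{s+1}$. The exact conjecture remains open for $s\ge5$.
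\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many existence problems ask for values of variables $X_1,\dots,X_n$ which avoid a given family of bad-events. The Lov\'asz Local Lemma \cite{EL} supplies a sufficient condition, which Moser \& Tardos \cite{MT} made algorithmic. Harris \& Srinivasan \cite{HS} went further with their Partial Resampling Algorithm (PRA). Their Main Theorem \cite[Theorem 2.6]{HS} is particularly effective when the bad-events involve many variables and overlap heavily. This paper gives a criterion for that regime which is optimal up to an additive constant.

Suppose that each bad-event prescribes the values of at least $s$ variables, and that each variable carries a probability distribution. The \emph{load} of a variable-value pair is the total probability of the other pairs which occur with it in some bad-event. We ask:
\begin{quote}
How large may the loads be, if it is always to be possible to avoid all the bad-events?
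\end{quote}
For example, let $n$ balls each choose uniformly among $b$ bins, and forbid $s$ balls from sharing a bin. The load is $(n-1)/b$, and a solution exists iff $n\le (s-1)b$. So the answer is at most about $s$. Under independent sampling, the content of a nearly full bin fluctuates by about $\sqrt s$, and an error of this order appears in the bound obtained from the PRA. Our Theorem~\ref{main} shows that a load of $s-2.82$ is always permissible, whereas no load above $s-2+1/s$ is.

\medskip\noindent\textbf{Transversals with omitted cliques.}
Let $G$ be a graph of maximum degree at most $\Delta$ whose vertices are partitioned into blocks. A \emph{transversal} consists of one vertex from each block. Let $b(\Delta,s)$ be the least $b$ such that blocks of size at least $b$ always admit a transversal containing no $K_s$, and put $\gamma_s=\limsup_{\Delta\to\infty}b(\Delta,s)/\Delta$. Szab\'o \& Tardos \cite{ST} proved that
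\begin{equation}
\label{eq:ST}
\gamma_s\ge\frac{s}{(s-1)^2}=\frac1{s-2+1/s},
\end{equation}
and conjectured that their construction is optimal. For $s=2$ this is a theorem of Haxell \cite{Hax}. To our knowledge no other case was known; see Haxell \& Wdowinski \cite[Problem 27]{HW}.

The earlier upper bounds are as follows. Szab\'o \& Tardos showed that $\gamma_3\le1$, and Loh \& Sudakov \cite{LS} extended this to $\gamma_s\le2/(s-1)$.\footnote{Section 6 of \cite{HS} describes the constant $1$ for triangles as optimal. In \cite{LS} it is presented only as the best known upper bound, and Theorem~\ref{transversal} shows that the optimal constant is $3/4$.} Harris \& Srinivasan \cite[Theorem 6.1]{HS} deduced from their Main Theorem that $\gamma_s\le(1+O(s^{-1/2}))/s$, which confirms the conjecture to first order. In terms of $1/\gamma_s$, the comparison is:
\[
\begin{array}{l|cccc}
 & s=3 & s=4 & s=5 & \text{large } s\\ \hline
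\text{lower bound from \cite{LS,HS}} & 1 & 3/2 & 2 & s-O(\sqrt s)\\
\text{lower bound proved here} & 4/3 & 9/4 & 61/20 & s-2.82\\
\text{upper bound (\ref{eq:ST}), conjectured tight} & 4/3 & 9/4 & 16/5 & s-2+1/s
\end{array}
\]
Thus the conjecture holds for $s=3,4$. In general $\gamma_s=1/s+\Theta(1/s^2)$, which determines the order of the second term.

Our results have two limitations. For $s\ge5$ a gap remains in $1/\gamma_s$, of size less than $1$, so we do not prove the full conjecture. Also, our criterion concerns existence only. It gives no efficient algorithm, and it does not replace the PRA in its applications to packing and routing.

\medskip\noindent\textbf{Informal discussion of the method.}
We use the topological Hall theorem of Aharoni \& Haxell \cite{AH}, in the homological form due to Meshulam \cite{M1}. (Szab\'o \& Tardos also used topological arguments for transversal problems.) This reduces our task to bounding the connectivity of the complex of sets which contain no bad-event. For graphs, Meshulam \cite{M2} obtains such bounds by a recursion which deletes or ``explodes'' an edge; the exploded vertices eventually dominate the graph. Taylan \cite{T} applies a corresponding recursion to hypergraphs.

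In a hypergraph, contracting an edge of size $t$ places $t$ vertices in the dominating set, but gains only $t-1$ in connectivity. This is efficient for large $t$ and wasteful for small $t$. We therefore treat the largest edges first. By the time only small edges are left, the vertices of each edge have many common neighbors in the dominating set. We then work with pairs of vertices, and let those common neighbors stand in for one vertex of the pair. The substitution is slightly lossy, but a vertex loses only if it has other neighbors in the dominating set, and these make up the loss.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:criterion} states the Main Theorem and reduces it to a statement about small edges. Section~\ref{sec:pairs} proves that statement for general $s$, and Section~\ref{sec:four} sharpens it for $s=4$. Section~\ref{sec:transversals} contains the application to transversals, together with the matching construction.

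\section{The criterion}
\label{sec:criterion}

\subsection{The variable-assignment setting}
We follow the terminology of \cite{HS}. Each variable $X_i$, for $i\in[n]$, ranges over a finite set $F_i$. An \emph{element} is a pair $(i,j)$ with $j\in F_i$. We are given numbers $p_{i,j}\ge0$ with $\sum_jp_{i,j}=1$ for each $i$. An \emph{atomic bad-event} is a set $B$ of elements on distinct variables; it holds if $X_i=j$ for all $(i,j)\in B$. We write $\mathcal B$ for the family of bad-events.

\begin{definition}[\textbf{Load}]
The \emph{load} of an element $x$ is $\sum_{x'}p_{x'}$, where the sum is over all elements $x'\ne x$ such that $x,x'\in B$ for some $B\in\mathcal B$.
\end{definition}

Each $x'$ is counted once, no matter how many bad-events it shares with $x$.

\subsection{The Main Theorem}
For integers $1\le T\le s-1$, define
\[
\Lambda(s,T)=s-2+\frac2{T+1}-\sum_{t=T+1}^s\frac1t .
\]
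Set $\Lambda_4=\Lambda(4,3)$, and $\Lambda_s=\Lambda(s,\lceil4s/9\rceil)$ for all other $s\ge2$. Since $\Lambda(s,s-1)=s-2+1/s$ and $\sum_{t=T+1}^s1/t\le\ln(s/T)$, we have
\begin{equation}
\label{eq:values}
\Lambda_s=\frac{(s-1)^2}{s}\quad\text{for } s=2,3,4,
\qquad\quad
\Lambda_s>s-2-\ln\tfrac94>s-2.82\quad\text{for all } s\ge2 .
\end{equation}

\begin{theorem}[\textbf{Main Theorem}]
\label{main}
Let $s\ge2$. Suppose that every $B\in\mathcal B$ has $|B|\ge s$, and that every element has load at most $\Lambda_s$. Then there is an assignment on which no bad-event holds.
\end{theorem}

Proposition~\ref{lower} shows that this becomes false if $\Lambda_s$ is replaced by any number larger than $(s-1)^2/s$.

\subsection{Independence complexes and the Splitting Lemma}
A hypergraph $H$ is a finite vertex set together with a family of subsets, its \emph{edges}. Singleton edges and the empty edge are permitted. The complex $\Ind(H)$ consists of the sets of vertices which contain no edge.

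For a complex $\mathcal K$, write $h_i(\mathcal K)=\tilde H_{i-1}(\mathcal K;\mathbb Q)$. This is the homology of the augmented chain complex at the faces with $i$ vertices. Let $\eta(\mathcal K)$ be the least $i\ge0$ with $h_i(\mathcal K)\ne0$, or $\infty$ if there is none, and abbreviate $\eta(H)=\eta(\Ind(H))$. If $H$ has the empty edge, then $\Ind(H)$ has no faces and $\eta(H)=\infty$. The same value is obtained if some vertex lies in no edge, as $\Ind(H)$ is then a cone.

We quote one result, in which $\mathcal K[U]$ denotes the subcomplex induced on $U$.

\begin{theorem}[\textbf{Topological Hall theorem} \cite{AH,M1}]
\label{hall}
Let $\mathcal K$ be a complex on $V_1\sqcup\dots\sqcup V_n$. If $\eta(\mathcal K[\bigcup_{i\in I}V_i])\ge|I|$ for every non-empty $I\subseteq[n]$, then $\mathcal K$ has a face with exactly one vertex in each $V_i$.
\end{theorem}

For a graph $G$, let $N(z)$ be the open neighborhood of $z$. For $y:V(G)\to[0,\infty)$ we write $y(U)=\sum_{x\in U}y(x)$ and $|y|=y(V(G))$. The \emph{fractional total domination number} $\tau^*(G)$ is the minimum of $|y|$ subject to $y(N(z))\ge1$ for all $z$; it is $\infty$ if $G$ has an isolated vertex. The Main Theorem will follow from the next bound. The case $s=2$ is known; see \cite{M2}.

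\begin{theorem}[\textbf{Connectivity bound}]
\label{conn}
Let $s\ge2$, and let $G$ be a graph and $H$ a hypergraph on the same vertex set. If every edge of $H$ is a clique of $G$ with at least $s$ vertices, then $\eta(H)\ge\Lambda_s\,\tau^*(G)$.
\end{theorem}

For a set $S$ of vertices, let $H^S$ be obtained from $H$ by discarding the edges which contain $S$. Let $H/S$ be obtained by removing $S$ from the vertex set and replacing each edge $B$ by $B\setminus S$. The faces of $\Ind(H/S)$ are then the sets $A$, disjoint from $S$, with $A\cup S\in\Ind(H)$.

\begin{lemma}[\textbf{Splitting Lemma}]
\label{split}
For any non-empty set $S$ of vertices,
\[
\eta(H)\ge\min\bigl\{\eta(H^S),\ \ \eta(H^S/S)+|S|-1,\ \ \eta(H/S)+|S|\bigr\}.
\]
\end{lemma}

When $S$ is an edge the third term is infinite, and this is the deletion-contraction inequality of \cite{M2,T}. We will also need sets $S$ which are proper subsets of edges.

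\begin{proof}
Put $\mathcal K=\Ind(H)\subseteq\mathcal K'=\Ind(H^S)$ and $\mathcal L=\Ind(H/S)\subseteq\mathcal L'=\Ind(H^S/S)$. A face of $\mathcal K'\setminus\mathcal K$ contains a discarded edge, and so contains $S$. Hence $A\mapsto A\cup S$ is a bijection from $\mathcal L'\setminus\mathcal L$ to $\mathcal K'\setminus\mathcal K$. Order the vertices with those of $S$ last. Boundary terms which omit a vertex of $S$ lie in $\mathcal K$, so this bijection is an isomorphism of relative chain complexes. Thus $h_j(\mathcal L',\mathcal L)\cong h_{j+|S|}(\mathcal K',\mathcal K)$ for all $j$.

Suppose $h_i(\mathcal K)\ne0$. By the exact sequence of $(\mathcal K',\mathcal K)$, either $h_i(\mathcal K')\ne0$ or $h_{i+1-|S|}(\mathcal L',\mathcal L)\ne0$. In the second case, the exact sequence of $(\mathcal L',\mathcal L)$ gives $h_{i+1-|S|}(\mathcal L')\ne0$ or $h_{i-|S|}(\mathcal L)\ne0$.
\end{proof}

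\subsection{The splitting process}
Fix $G$, and a hypergraph $H$ whose edges are cliques of $G$, with $\eta(H)<\infty$. We repeatedly simplify $H$, while building a \emph{mass} function $y:V(G)\to[0,\infty)$ which starts at zero and never decreases. The graph $G$ does not change, and vertices removed from $H$ may carry mass.

At each step we choose a set $S$ with $|S|\ge2$ which is contained in an edge, and \emph{split on $S$}. This means replacing $H$ according to one of the following moves:
\begin{description}
\item[(D)] by $H^S$, with \emph{gain} $0$;
\item[(P)] by $H^S/S$, with gain $|S|-1$;
\item[(F)] by $H/S$, with gain $|S|$.
\end{description}
By Lemma~\ref{split}, one of these moves lowers $\eta$ by at least its gain, and that is the move we make. Thus we choose $S$, but have no control over the move. After (P) or (F) we add some mass; after (D) we add none.

Each step reduces the number of edges or of vertices, so the process is finite. The total gain is at most the initial value of $\eta$. Since $\eta$ remains finite, no edge ever becomes empty, and every surviving vertex always lies in an edge. In particular, (F) does not occur when $S$ is an edge. Note also that in (P) no retained edge contains all of $S$.

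\begin{definition}[\textbf{Degree, common mass and credit}]
The \emph{degree} of a vertex $z$ is $d(z)=y(N(z))$. For an edge $B$, let $N(B)=\bigcap_{z\in B}N(z)$, and define its \emph{common mass} to be $c(B)=y(N(B))$. If a move replaces $B$ by $B\setminus S$, the \emph{credit} of $B$ is the mass added to $N(B)\cup(B\cap S)$ in that step.
\end{definition}

Clearly $d(z)\ge c(B)$ for $z\in B$. Since $B$ is a clique, we have $N(B)\cup(B\cap S)\subseteq N(B\setminus S)$. Consequently, if $B$ receives credit $L$, then
\begin{equation}
\label{eq:credit}
c_{\rm new}(B\setminus S)\ge c(B)+L
\qquad\text{and}\qquad
d_{\rm new}(z)\ge d(z)+L\quad\text{for all } z\in B\setminus S.
\end{equation}
Below, $d$ and $c$ without subscripts refer to the values before the step.

To \emph{spread} mass $\beta$ over a set $M$ with $y(M)>0$ is to add $\beta y(x)/y(M)$ to each $x\in M$.

\begin{proposition}
\label{spread}
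Let $w\in B$ and $M\subseteq N(w)$. Spreading mass $\beta$ over $M$ contributes at least
\[
\beta\Bigl(1-\frac{d(w)-c(B)}{y(M)}\Bigr)
\]
to the credit of $B$.
\end{proposition}
\begin{proof}
The set $M\setminus N(B)$ lies in $N(w)\setminus N(B)$, which has mass $d(w)-c(B)$.
\end{proof}

The next definition describes what we need to be able to do with small edges.

\begin{definition}[\textbf{Admissible size}]
An integer $T$ with $1\le T\le s-1$ is \emph{admissible for $s$} if the following holds. Consider any state in which $y$ is integer-valued and every edge $B$ has $|B|\le T$ and $c(B)\ge s-|B|$. Then the process can be continued until every surviving vertex has degree at least $s-1$, with each step adding mass at most $1+1/T$ times its gain.
\end{definition}

\subsection{Finishing the proof: contracting the largest edges first}

\begin{proposition}
\label{reduce}
If $T$ is admissible for $s$, then any $G,H$ as in Theorem~\ref{conn} satisfy $\eta(H)\ge\Lambda(s,T)\,\tau^*(G)$.
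\end{proposition}
\begin{proof}
We may assume that $\eta(H)<\infty$. Write $\tau^*=\tau^*(G)$.

We first replace each vertex by $q>2\eta(H)$ copies, one of which we identify with the original. Two copies are adjacent if their originals are adjacent in $G$, and the new edges are the sets which project bijectively onto edges of $H$. A set contains no new edge iff its projection contains no edge of $H$. The projection is therefore a simplicial retraction of the new complex onto $\Ind(H)$. It is contiguous to the identity, because the union of a face with its projection is a face. Hence $\eta$ is unchanged.

We run the process on this enlarged instance. A step removes at most twice as many vertices as its gain, so fewer than $q$ vertices are ever removed. Thus every vertex of $G$ always has a surviving copy. Projecting $y$ to $G$, we obtain:
\begin{equation}
\label{eq:dom}
\text{if every surviving vertex has degree at least $j>0$, then } |y|\ge j\tau^*.
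\end{equation}

As long as there is an edge of size greater than $T$, we split on an edge $S$ of maximum size. If the move is (P), we add mass $1$ to each vertex of $S$. Each edge $B$ then receives credit at least $|B\cap S|$. So the inequality $c(B)\ge s-|B|$, which holds initially, is preserved by (\ref{eq:credit}). Such a step has gain equal to $1-1/|S|$ times the added mass.

For $T\le t\le s-1$, let $m_t$ be the value of $|y|$ at the first time when all edges have size at most $t$. At that time every surviving vertex lies in an edge, and so has degree at least $s-t$. By (\ref{eq:dom}), $m_t\ge(s-t)\tau^*$.

Once all edges have size at most $T$, we finish the process using admissibility. The final total mass $m$ satisfies $m\ge(s-1)\tau^*$. Adding up the gains,
\begin{align*}
\eta(H)&\ge\Bigl(1-\frac1s\Bigr)m_{s-1}+\sum_{t=T+1}^{s-1}\Bigl(1-\frac1t\Bigr)(m_{t-1}-m_t)+\frac T{T+1}(m-m_T)\\
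&=\sum_{t=T+1}^{s-1}\Bigl(\frac1t-\frac1{t+1}\Bigr)m_t+\frac T{T+1}\,m .
\end{align*}
The coefficients in the last line are non-negative. So we may substitute $m_t=(s-t)\tau^*$ and $m=(s-1)\tau^*$, which in the first line gives
\[
\eta(H)\ge\Bigl(\sum_{t=T+1}^s\Bigl(1-\frac1t\Bigr)+\frac{T(T-1)}{T+1}\Bigr)\tau^*=\Lambda(s,T)\,\tau^*. \qedhere
\]
\end{proof}

Propositions~\ref{pairs} and~\ref{four} below show that $\lceil4s/9\rceil$ is admissible for every $s\ge2$, and that $3$ is admissible for $s=4$. Together with Proposition~\ref{reduce}, they prove Theorem~\ref{conn}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be the hypergraph on the elements whose edges are the bad-events. Let $G$ join two elements if they lie in a common bad-event. Fix a non-empty $I\subseteq[n]$, and let $G_I,H_I$ be induced on the elements of the variables in $I$. If $y(N(z))\ge1$ for every vertex $z$ of $G_I$, then, with all sums and neighborhoods taken in $G_I$,
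\[
|I|=\sum_zp_z\le\sum_zp_z\,y(N(z))=\sum_xy(x)\sum_{z\in N(x)}p_z\le\Lambda_s|y|.
\]
So $\tau^*(G_I)\ge|I|/\Lambda_s$, and Theorem~\ref{conn} gives $\eta(H_I)\ge|I|$. By Theorem~\ref{hall}, $\Ind(H)$ has a face with exactly one element for each variable. This is the required assignment.
\end{proof}

\section{Small edges: splitting on pairs}
\label{sec:pairs}

Move (P) on a pair $\{u,v\}$ has gain $1$, so we cannot afford to put unit mass on both vertices. If $v$ has much larger degree than $u$, we put the mass on $v$. For the right choice of $v$, the vertices which share an edge with $u$ then have degree to spare. If the two degrees are close, we spread the mass over the common neighbors of $u$ and $v$. The proof interpolates between these two options.

\begin{proposition}
\label{pairs}
For every $s\ge2$, the size $T=\lceil4s/9\rceil$ is admissible.
\end{proposition}
\begin{proof}
If $T=1$ there is nothing to do, so assume $T\ge2$. Since $9T\le4s+8$, we have $4(s-2T+2)\ge T$. In particular the integer $s-2T+2$ is positive, and so $K:=s-T$ satisfies $K\ge T-1\ge1$. Define $A=1-(T-2)/K$. Then
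\begin{equation}
\label{eq:A}
A>0\qquad\text{and}\qquad 4AK=4(s-2T+2)\ge T.
\end{equation}
Every edge has $c(B)\ge K$ at the start, and by (\ref{eq:credit}) this remains true.

For an edge $B$ and $z\in B$, write $\ell=|B|-1$ and $e=d(z)-c(B)\ge0$, and define
\[
\Phi(z,B)=\ell+d(z)-\frac{\ell e}K=\ell+\Bigl(1-\frac\ell K\Bigr)d(z)+\frac\ell K\,c(B).
\]
As $\ell\le K$, this is non-decreasing in both $d(z)$ and $c(B)$. We maintain the invariant
\begin{equation}
\label{eq:inv}
\Phi(z,B)\ge s-1\qquad\text{for all edges $B$ and all $z\in B$.}
\end{equation}
It holds at the start, where $\Phi(z,B)\ge\ell+c(B)\ge s-1$. We continue until all edges are singletons. At that point (\ref{eq:inv}) says that every surviving vertex has degree at least $s-1$, as required.

If $B$ loses $r$ vertices and receives credit $L$, then (\ref{eq:credit}) and monotonicity give
\begin{equation}
\label{eq:update}
\Phi_{\rm new}(z,B\setminus S)\ge\Phi(z,B)+L-r+\frac{re}K\qquad\text{for } z\in B\setminus S.
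\end{equation}
In particular, (\ref{eq:inv}) persists for the edges disjoint from $S$.

We now describe a step. Among the vertices lying in edges of size at least two, let $u$ have minimum degree. Among the other vertices which share an edge with $u$, let $v$ have minimum degree. Put $x=d(v)-d(u)\ge0$, and split on $S=\{u,v\}$.

Move (D) preserves (\ref{eq:inv}). After move (F), we add mass $1$ to each of $u$ and $v$, for a total equal to the gain. Then $L\ge r$ for every edge, and (\ref{eq:inv}) is preserved by (\ref{eq:update}).

Suppose the move is (P), so that each retained edge contains at most one of $u,v$. Let $M=N(u)\cap N(v)$. Some edge contained both $u$ and $v$, and so $y(M)\ge K$. Set
\[
\beta=\max\{0,\,1-Ax\}\in[0,1].
\]
We spread mass $\beta$ over $M$, and then add mass $1+1/T-\beta$ to $v$. The total is $1+1/T$, as permitted. Consider a retained edge $B$ meeting $S$, and a vertex $z\in B\setminus S$.

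\smallskip\noindent\textbf{Case I: $v\in B$.}
By the choice of $u$, we have $d(v)=d(u)+x\le d(z)+x$. Hence $d(v)-c(B)\le e+x$, and Proposition~\ref{spread} gives
\[
L\ge1+\frac1T-\frac{\beta(e+x)}K\ge1-\frac eK+\Bigl(\frac1T-\frac{\beta x}K\Bigr).
\]
Now $\beta x\le1/(4A)$, so the last bracket is non-negative by (\ref{eq:A}). Thus $\Phi$ does not decrease, by (\ref{eq:update}) with $r=1$.

\smallskip\noindent\textbf{Case II: $u\in B$.}
Put $x'=d(z)-d(u)$ and $e'=d(u)-c(B)$, so that $e=e'+x'$. By the choice of $v$, we have $x'\ge x$. The invariant for $u$ gives
\[
\Phi(z,B)=\Phi(u,B)+\Bigl(1-\frac\ell K\Bigr)x'\ge s-1+\Bigl(1-\frac\ell K\Bigr)x',
\]
and Proposition~\ref{spread} gives $L\ge\beta-e'/K$. Substituting into (\ref{eq:update}), and using $\ell-1\le T-2$,
\[
\Phi_{\rm new}(z,B\setminus S)\ge s-1+\Bigl(1-\frac{\ell-1}K\Bigr)x'+\beta-1\ge s-1+Ax+\beta-1\ge s-1. \qedhere
\]
\end{proof}

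For $s=3$ this gives $T=2=s-1$, which is already optimal.

\section{The exact threshold for $s=4$}
\label{sec:four}

For $s=4$, Proposition~\ref{pairs} gives only $T=2$. To reach $T=3$ we must handle edges whose common mass is just $1$. We do so by mixing splits on pairs with splits on whole edges. An edge of size $t$ will be called a $t$-edge.

\begin{proposition}
\label{four}
The size $T=3$ is admissible for $s=4$.
\end{proposition}
\begin{proof}
We may add mass $4/3$ per unit of gain. The process has two stages.

\smallskip\noindent\textbf{First stage.}
Here we keep $y$ integer-valued and keep $c(B)\ge4-|B|\ge1$ for all edges. Suppose some edge contains two vertices $u,v$ of degree $1$. Exactly one neighbor $a$ of $u$ has positive mass, and so $a\in N(B)$ for every edge $B\ni u$. In particular $a\in N(v)$, and by the same reasoning $a\in N(B)$ for every edge $B\ni v$.

Split on $S=\{u,v\}$. After (F), add mass $1$ to each of $u,v$. After (P), add mass $1$ to $a$. In either case each retained edge $B$ receives credit at least $|B\cap S|$, so the two properties are preserved. We repeat this for as long as possible. From then on, as degrees only grow and edges only shrink,
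\begin{equation}
\label{eq:one}
\text{no edge contains two vertices of degree less than $2$.}
\end{equation}

\smallskip\noindent\textbf{Second stage.}
Call a $2$-edge \emph{strong} if $c(B)\ge2$. Call it \emph{weak} if it is not strong, but $c(B)\ge4/3$ and both its vertices have degree at least $7/3$. We maintain the following invariant, which holds after the first stage:
\begin{quote}
every $3$-edge has $c(B)\ge1$, every $2$-edge is strong or weak, and the vertex of every $1$-edge has degree at least $3$.
\end{quote}
We continue until all edges are singletons, at which point we are done.

Write $\delta(z)=3-d(z)$. The vertices of a $2$-edge have degree at least $2$. Hence, by (\ref{eq:credit}), each of the following is enough to preserve the invariant for an edge $B$:
\begin{description}
\item[(C1)] $B$ receives credit at least $|B\cap S|$;
\item[(C2)] $B$ is a $3$-edge which loses one vertex, its other two vertices have degree at least $2$, and it receives credit at least $1/3$;
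\item[(C3)] $B\setminus S=\{z\}$, and $B$ receives credit at least $\delta(z)$.
\end{description}
Among the vertices lying in edges of size at least two, let $u$ have minimum degree. We will always split on an edge, so only move (P) needs attention.

\smallskip\noindent\textbf{Case I: $u$ lies in no $2$-edge.}
Split on a $3$-edge $S=\{u,v,w\}$. Add masses $2/3,1,1$ to $u,v,w$ respectively, for a total of $8/3$ against a gain of $2$. Edges not containing $u$ satisfy (C1).

A retained edge $B\ni u$ is a $3$-edge, since no edge becomes empty. Its other vertices have degree at least $2$: this follows from (\ref{eq:one}) if $d(u)<2$, and from the choice of $u$ otherwise. If $B$ loses only $u$, it receives credit at least $2/3$ and (C2) applies. If it loses two vertices, it receives credit at least $5/3$ and (C3) applies.

\smallskip\noindent\textbf{Case II: $u$ lies in a $2$-edge.}
Now $d(u)\ge2$, so all vertices in edges of size at least two have degree at least $2$. Among the $2$-edges $\{u,v\}$, choose one with $d(v)$ minimum, and split on it. The gain is $1$, and each retained edge loses at most one vertex. By (C2) and (C3), and the choices of $u$ and $v$, the following credits suffice:
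\begin{itemize}
\item $1/3$ for a $3$-edge containing $u$ or $v$;
\item $\delta(v)$ for a $2$-edge containing $u$;
\item $\delta(u)$ for a strong $2$-edge containing $v$, and $2/3$ for a weak one.
\end{itemize}
Note that $\delta(v)\le\delta(u)\le1$. If $\delta(u)\le2/3$, add mass $2/3$ to each of $u,v$. Otherwise, if $\delta(v)\le1/3$, add mass $1/3$ to $u$ and mass $1$ to $v$. In both situations all the requirements are met.

It remains to consider $\delta(u)>2/3$ and $\delta(v)>1/3$. Here $d(u)<7/3$, so all $2$-edges containing $u$ are strong. In particular $M=N(u)\cap N(v)$ has $y(M)\ge2$. Spread mass $1$ over $M$, and then add mass $1/3$ to $v$. By Proposition~\ref{spread}, the spreading gives an edge $B$ containing $w\in\{u,v\}$ a credit of at least
\[
1-\frac{d(w)-c(B)}2=\frac{\delta(w)+c(B)-1}2 .
\]
The total credits are therefore bounded below as follows:
\[
\begin{array}{l|l}
\text{$3$-edge containing $u$} & \delta(u)/2>1/3\\
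\text{$2$-edge containing $u$} & (1+\delta(u))/2\ge\delta(u)\ge\delta(v)\\
\text{$3$-edge containing $v$} & 1/3\\
\text{strong $2$-edge containing $v$} & 1/3+(1+\delta(v))/2>1\ge\delta(u)\\
\text{weak $2$-edge containing $v$} & 1/3+(1/3+\delta(v))/2>2/3
\end{array}
\]
Each meets its requirement, and the total mass added is $4/3$.
\end{proof}

\section{Transversals with omitted cliques}
\label{sec:transversals}

\subsection{Sufficient block sizes}

\begin{theorem}
\label{transversal}
Let $s\ge2$ and $\Delta\ge1$. Let $G$ be a graph of maximum degree at most $\Delta$ whose vertex set is partitioned into blocks of size at least $\Delta/\Lambda_s$. Then $G$ has a transversal containing no $K_s$.

In particular, blocks of size $3\Delta/4$ suffice to omit $K_3$, blocks of size $4\Delta/9$ suffice to omit $K_4$, and blocks of size $\Delta/(s-2.82)$ suffice to omit $K_s$ for every $s\ge3$.
\end{theorem}
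\begin{proof}
Take one variable for each block, uniformly distributed on its vertices. The bad-events are the $s$-cliques whose vertices lie in distinct blocks. Each vertex has probability at most $\Lambda_s/\Delta$, and shares bad-events only with its neighbors. So all loads are at most $\Lambda_s$, and Theorem~\ref{main} applies. The particular values come from (\ref{eq:values}).
\end{proof}

The same proof applies to any $s$-uniform hypergraph in which each vertex shares edges with at most $\Delta$ other vertices. It yields a transversal containing no edge.

\begin{corollary}
\label{offbyone}
For every $s\ge2$ and $\Delta\ge1$, blocks of size at least $s\Delta/(s-1)^2$ guarantee a transversal containing no $K_{s+1}$.
\end{corollary}
\begin{proof}
We need $\Lambda_{s+1}\ge s-2+1/s$. For $s\ge6$ this holds because $\Lambda_{s+1}>s-1.82$ and $1/s<0.18$. For $s=2,3,4,5$ the left-hand sides are $\frac43,\frac94,\frac{61}{20},\frac{233}{60}$, and the right-hand sides are $\frac12,\frac43,\frac94,\frac{16}5$.
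\end{proof}

\subsection{Tightness}
For completeness we include the lower bound of Szab\'o \& Tardos, with the iterative argument of Haxell \& Wdowinski.

\begin{proposition}[\cite{ST,HW}]
\label{lower}
If $\Delta$ is a positive multiple of $s-1$, then $b(\Delta,s)\ge\lceil s\Delta/(s-1)^2\rceil$.
\end{proposition}
\begin{proof}
Write $\Delta=(s-1)m$ and $b=\lceil sm/(s-1)\rceil-1$. Then $b\ge m$ and $(s-1)(b-m)<m$. Let $J$ be the complete $s$-partite graph with parts of size $m$, which is $\Delta$-regular. Begin with one copy of $J$, using its parts as blocks. Every transversal contains $K_s$.

Suppose some block $W$ has $m\le|W|<b$. Add a disjoint copy of $J$, make its parts into new blocks, and dissolve $W$ among them. We give $b-m$ vertices of $W$ to each of the first $s-1$ new blocks, and the rest to the last one. The last block has size $m+|W|-(s-1)(b-m)>|W|$.

A transversal of the new partition either uses $s$ vertices of the new copy of $J$, which form a clique, or uses a vertex of $W$. In the second case it includes a transversal of the old partition. So every transversal still contains $K_s$. The total shortfall of the blocks below $b$ has decreased, and so after finitely many repetitions all blocks have size at least $b$.
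\end{proof}

As $m\to\infty$, these examples give unsatisfiable instances whose loads are at most $(s-1)^2/s+o(1)$. This justifies the remark after Theorem~\ref{main}. Combining them with Theorem~\ref{transversal} gives our final statement.

\begin{corollary}
For $s=3,4$ and every positive multiple $\Delta$ of $s-1$, we have $b(\Delta,s)=\lceil s\Delta/(s-1)^2\rceil$. Moreover $\gamma_3=3/4$ and $\gamma_4=4/9$, and for every $s\ge3$,
\[
s-2.82<\frac1{\gamma_s}\le s-2+\frac1s .
\]
\end{corollary}

By Proposition~\ref{reduce}, the conjecture for a given $s$ would follow if $T=s-1$ were admissible. We do not know whether this is the case for $s\ge5$.

\begin{thebibliography}{99}

\bibitem{AH} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

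\bibitem{HS} D.~G.~Harris and A.~Srinivasan. The Moser--Tardos framework with partial resampling. \emph{J. ACM} 66 (2019). arXiv:1406.5943.

\bibitem{Hax} P.~Haxell. A note on vertex list colouring. \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{HW} P.~Haxell and R.~Wdowinski. Constructing graphs with no independent transversals. arXiv:2309.12150.

\bibitem{LS} P.-S.~Loh and B.~Sudakov. Independent transversals in locally sparse graphs. \emph{J. Combin. Theory Ser. B} 97 (2007), 904--918.

\bibitem{M1} R.~Meshulam. The clique complex and hypergraph matching. \emph{Combinatorica} 21 (2001), 89--94.

\bibitem{M2} R.~Meshulam. Domination numbers and homology. \emph{J. Combin. Theory Ser. A} 102 (2003), 321--330.

\bibitem{MT} R.~Moser and G.~Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{J. ACM} 57 (2010).

\bibitem{ST} T.~Szab\'o and G.~Tardos. Extremal problems for transversals in graphs with bounded degree. \emph{Combinatorica} 26 (2006), 333--351.

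\bibitem{T} D.~Taylan. Bounds on the connectivity of the independence complexes of hypergraphs. arXiv:2411.10365.

\end{thebibliography}

\end{document}
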